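\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\Z{{\mathbb{Z}}}
\def\F{{\mathbb{F}}}
\def\Q{{\mathbb{Q}}}
\def\P{{\mathbb{P}}}
\def\bW{{\overline{W}}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\newcommand{\flip}[1]{\xrightarrow{\ #1\ }}

\title{Counting flips on the Markov tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Markov triple $(a,b,c)$ gives a degeneration of $\P^2$ into $\P(a^2,b^2,c^2)$, and one blow-up followed by a sequence of flips turns it into a smooth family. By computing these flips case by case, Urz\'ua and Z\'u\~niga bounded their number by $6\nu+3$, where $\nu$ counts changes of branch in the Markov tree, and showed that the bound is optimal. We give a short proof. A single braid relation shows that a mutation of the triple rewrites the sequence of flips by a fixed rule, valid on the whole tree. The rule also yields the exact number of flips for every triple, and their two stabilization theorems.
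\end{abstract}

\maketitle

\tableofcontents

\section{Introduction} \label{s0}

Completing work of Manetti \cite{Ma91} and others, Hacking and Prokhorov \cite{HP10} showed that the surfaces with quotient singularities to which $\P^2$ degenerates are the planes $\P(a^2,b^2,c^2)$ with
$$a^2+b^2+c^2=3abc,$$
together with their $\Q$-Gorenstein partial smoothings. Such positive integers $(a,b,c)$ form a \textit{Markov triple}. The \textit{mutations} $c\mapsto 3ab-c$ arrange these triples in a tree.

Urz\'ua \cite[\S 3]{Urz16} related these degenerations to smooth families. Take $(a,b,c)\neq(1,1,1)$ and a $\Q$-Gorenstein smoothing $\P^2\rightsquigarrow\P(a^2,b^2,c^2)$ over a disk, and blow up a general section. The result is a degeneration $\F_1\rightsquigarrow W_0$ of the Hirzebruch surface $\F_1$, and it has two extremal rays. One of them undoes the blow-up. The other starts a minimal model program (MMP) made of flips
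$$W_0\dashrightarrow W_1\dashrightarrow\cdots\dashrightarrow W_\mu,$$
where we display only the central fibers, and $W_\mu$ is a Hirzebruch surface. We call it \textit{the MMP of} $(a,b,c)$. Urz\'ua and Z\'u\~niga \cite{UZ23} discovered that its length $\mu$ is governed by the following feature of the tree.

\begin{definition} \label{branch}
A \textit{branch} is a maximal sequence of Markov triples $(c<m_k<m_{k+1})$, $k\geq0$, with fixed smallest entry $c$. The \textit{Fibonacci branch} is the one with $c=1$, and it starts at $(1<2<5)$. The path from $(1<2<5)$ to a given triple meets some branches, which we number $0,1,\ldots,\nu$. We write $\ell_i\geq1$ for the number of its vertices on the $i$th branch. Thus $\nu$ is the number of \textit{changes of branch}.
\end{definition}

The purpose of this paper is to give a short proof of their main theorem.

\begin{theorem}[{\cite[Theorem 1.8]{UZ23}}] \label{main}
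The MMP of a Markov triple $(1<a<b<c)$ ends with $\F_1\rightsquigarrow\F_7$ after at most $6\nu+3$ flips, and this bound is attained for every $\nu\geq1$. For $a=1<b<c$ it ends with $\F_1\rightsquigarrow\F_5$ after three flips, and for $(1,1,2)$ with $\F_1\rightsquigarrow\F_3$ after one flip.
\end{theorem}

In fact we compute $\mu$. Call the $i$th branch of the path \textit{special} if $i=0$, or if $i\in\{1,2\}$ and $\ell_{i-1}=1$. Otherwise call it \textit{ordinary}. Put
$$(\alpha_i,\beta_i)=\begin{cases}(1,0)&\text{if it is ordinary and }\ell_i\geq2,\\ (0,1)&\text{if it is ordinary and }\ell_i=1,\\ (0,0)&\text{if it is special.}\end{cases}$$

\begin{theorem} \label{exact}
For a Markov triple $(1<a<b<c)$ we have
$$\mu=2\nu+5+4\sum_{i=1}^{\nu-1}\alpha_i+2\alpha_\nu+2\sum_{i=1}^{\nu-2}\beta_i.$$
In particular $4\nu-3\leq\mu\leq6\nu+3$, and $\mu=6\nu+3$ if and only if $\ell_0,\ldots,\ell_\nu\geq2$.
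\end{theorem}

In \cite{UZ23}, the bound is obtained by comparing the MMPs of neighboring triples. The comparison rests on formulas for the singularities after each of up to nine flips, worked out for several families of triples and for a list of exceptions. It is summarized in the next theorem, which for us is a byproduct.

\begin{theorem}[{\cite[Theorems 1.7 and 1.5]{UZ23}}] \label{stab}
Let $(c<m_k<m_{k+1})$, $k\geq0$, be a branch.
\begin{enumerate}
\item If $3cm_0-m_1>1$, then for some $i\leq i'\leq12$ the surface $W_{i'}$ of $(c,m_0,m_1)$ is the surface $W_i$ of $(3cm_0-m_1,c,m_0)$.
\item The triples with $k\geq1$ have the same surface $W_3$. Their third flips belong to one Mori train, with $\delta=3c$, over the singularity $\frac1\Delta(1,\Omega)$ given by
$$\Delta=c^2N,\qquad\Omega=c^2+(c\zeta+1)N,\qquad N=c^2(9c^2-4)-(c^2-1)^2,$$
where $\zeta m_1\equiv-3m_0\pmod c$ (see Remark \ref{misprint}).
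\end{enumerate}
\end{theorem}

Here is the idea. From $W_1$ on, the surfaces are toric with four boundary curves, and every other flip takes place at the same one of them. The remaining flips take place at its left or its right neighbor, and so they spell a word in two letters $L$, $R$. Flips and Markov mutations are both given by braids on four strands. The braid relation lets us push a mutation through the MMP, and this rewrites the word (Proposition \ref{rule}). We never need to know the singularities that appear along the way, because the required signs follow from the Picard number being $2$.

For example, the path with $\ell_0=\ell_1=\ell_2=2$ gives the following words. We write the largest entry of each triple in the middle.
$$\begin{array}{l|l|c|c}
\text{triple}&\text{word}&\nu&\mu\\ \hline
(1,5,2)&R&0&3\\
(1,13,5)&R&0&3\\
(13,194,5)&LRL&1&7\\
(194,2897,5)&LLRL&1&9\\
(194,1686049,2897)&RLRLRL&2&13\\
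(194,981277621,1686049)&RRLRLRL&2&15
\end{array}$$

From $3$-fold geometry we use only the description of a single flip, due to Mori \cite{M02} and Hacking--Tevelev--Urz\'ua \cite{HTU17}, which is also the starting point of \cite{UZ23}. We use no result of \cite{UZ23}, but we borrow from its appendix the choice of a toric model for the first flip. Our language has several sources. Encoding Wahl singularities by transvections is standard in almost toric geometry \cite{Sym03}, where Evans and Urz\'ua \cite{EU21} realized Mori's recursion by mutations. Tevelev and Urz\'ua \cite{TU22} proved braid relations for antiflips, and this is the closest precedent for Lemma \ref{braid}. Markov mutations and steps of Mori's recursion are treated as two cases of one operation in \cite{UZ25} and \cite{Z26}. What we add is the rewriting rule and the count that comes from it.

\section{Paths in the Markov tree} \label{s1}

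We refer to \cite[Chapter 3]{Aig13} for the basic properties of the tree. Write a Markov triple other than $(1,1,1)$ as $\tau=(p,m,q)$ with $m>p,q$. Its entries are pairwise coprime. Its two mutations away from the root $(1,2,1)$ are the \textit{steps}
$$\tau R=(p,\,3pm-q,\,m),\qquad\tau L=(m,\,3mq-p,\,q),$$
and reversing triples exchanges $R$ with $L$. The number $m':=3pq-m$ is the entry that was removed by the step which produced $\tau$; at the root $m'=1$. We have
$$mm'=p^2+q^2,\qquad 0<m'\leq\max(p,q).$$
The Markov equation gives $3pqm<3m^2$, that is, $m>pq$.

Repeating a step preserves the smallest entry, and switching between $R$ and $L$ increases it. Hence, up to reversal, the triple in Definition \ref{branch} is reached from the root by the steps $R^{\ell_0}L^{\ell_1}R^{\ell_2}\cdots$, in $\nu+1$ blocks.

Call the step $\tau\mapsto\tau R$ \textit{short} if $m>m'p^2$, and the step $\tau\mapsto\tau L$ \textit{short} if $m>m'q^2$. The other steps are \textit{long}.

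\begin{lemma} \label{steps}
A step is long if and only if it produces the first vertex of an ordinary branch.
\end{lemma}

\begin{proof}
By symmetry consider $\tau\mapsto\tau R$. It is short if and only if $p^2+q^2>(m'p)^2$. If $p\leq q$, then $q$ is a largest entry of the Markov triple $(p,m',q)$, so $q\geq m'p$ and the step is short. If $p>q$, which means that the step is a change of branch, then it is short if and only if $m'=1$. Finally, an entry $1$ is removed exactly twice along a path: by the steps which produce the first vertices of the branches $0$ and $1$.
\end{proof}

\section{Toric surfaces and Mori sequences} \label{s2}

A \textit{Wahl singularity} of index $n$ is a cyclic quotient singularity $\frac1{n^2}(1,nd-1)$ with $\gcd(n,d)=1$. Smooth points are included as the case $n=1$.

On $\Z^2$ put $\pr uv=\det(u,v)$ and $e=(0,-1)$. Then $n(u):=\pr eu$ is the first coordinate of $u$, and we call $u$ \textit{positive} if $n(u)>0$. The transvections
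$$T_u(v)=v+\pr vu\,u$$
satisfy $T_{-u}=T_u$ and $gT_ug^{-1}=T_{gu}$ for $g\in\mathrm{SL}_2(\Z)$. The cone spanned by $e$ and a positive primitive vector $(\Delta,\Omega)$ defines the singularity $\frac1\Delta(1,\Omega)$. For $u=(n,d)$ we have $T_ue=(n^2,nd-1)$. So the cones of this form which define Wahl singularities are those spanned by $e$ and $T_ue$, with $u$ positive and primitive.

\begin{definition}
A \textit{Wahl tuple} is a sequence $X=(u_1,\ldots,u_r)$ of positive primitive vectors $u_i=(n_i,d_i)$ such that the vectors $v_i=T_{u_1}\cdots T_{u_i}e$ go once around the origin, from $v_0=e$ to $v_r=e$. We also write $X$ for the toric surface with these rays, and $\Gamma_i$ for the boundary curve of $v_i$, with $i$ taken modulo $r$.
\end{definition}

The point $\Gamma_{i-1}\cap\Gamma_i$ is a Wahl singularity of index $n_i$. Conversely, reading the cones one at a time, we see that a complete toric surface with only Wahl singularities and cyclically numbered boundary comes from a Wahl tuple. The tuple is unique up to applying a power of $T_e$ to all its vectors, and we ignore this ambiguity.

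Put $u_0=(n_0,d_0):=T_{u_1}\cdots T_{u_r}u_r$. This product fixes $e$, so $n_0=n_r$. For $0\leq i<r$ define
$$\delta_i=\pr{u_i}{u_{i+1}},\qquad\Delta_i=\pr{v_{i-1}}{v_{i+1}}.$$
The inverse of $T_{u_1}\cdots T_{u_i}$ carries $v_{i-1},v_i,v_{i+1}$ to $e-n_iu_i,\ e,\ e+n_{i+1}u_{i+1}$. So the usual toric intersection formulas read
\begin{equation} \label{numbers}
\Delta_i=n_i^2+n_{i+1}^2-\delta_in_in_{i+1},\qquad\Gamma_i^2=-\frac{\Delta_i}{n_i^2n_{i+1}^2},\qquad K_X\cdot\Gamma_i=-\frac{\delta_i}{n_in_{i+1}}.
\end{equation}

\begin{lemma} \label{signs}
Let $X$ be a Wahl tuple with $r=4$.
\begin{enumerate}
\item If $\Gamma_i^2<0$, then $\Gamma_{i+2}^2>0$.
\item If $\Gamma_i^2\geq0$, then $\delta_iu_i-u_{i+1}$ and $\delta_iu_{i+1}-u_i$ are positive.
\item If $\delta_i<0$, then $\delta_j>0$ for all $j\neq i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because $\Delta_{i+2}=-\Delta_i$. For (2), we have $(\delta_in_i-n_{i+1})n_{i+1}=n_i^2-\Delta_i>0$, and likewise with $n_i,n_{i+1}$ exchanged. If (3) failed, then $\Gamma_i$ and $\Gamma_j$ would have negative self-intersection by \eqref{numbers}. As $X$ has Picard number $2$, they would span its cone of curves, and $K_X$ would be nef. But $-K_X$ is effective and nonzero.
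\end{proof}

For $1\leq i<r$, the \textit{Hurwitz move} $\sigma_i$ replaces the pair $(u_i,u_{i+1})$ with $(T_{u_i}u_{i+1},u_i)$. It preserves the product $T_{u_i}T_{u_{i+1}}$. We write $X\sim_iY$ if $Y$ consists of positive vectors and is obtained from $X$ by a power of $\sigma_i$ and changes of sign. Then $Y$ is again a Wahl tuple: only the ray $v_i$ moves, and its determinants $\pr{v_{i-1}}{v_i}$, $\pr{v_i}{v_{i+1}}$ stay positive. In particular $\Delta_i$ does not change.

The \textit{Mori sequence} of $\Gamma_i$ is defined for $k\in\Z$ by
$$\xi_0=u_i,\qquad\xi_1=u_{i+1},\qquad\xi_{k-1}+\xi_{k+1}=\delta_i\xi_k.$$
We have $\pr{\xi_k}{\xi_{k+1}}=\delta_i$ and $\xi_{k-1}=-T_{\xi_k}\xi_{k+1}$. Hence, up to signs, the powers of $\sigma_i$ produce exactly the pairs $(\xi_k,\xi_{k+1})$. When $\Gamma_i^2<0$ and $\delta_i\geq2$, the positive terms of the sequence form what \cite{UZ23} calls a \textit{Mori train}, with invariant $\delta=\delta_i$.

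We now recall how a flip is computed. Consider a $\Q$-Gorenstein smoothing over a disk of a projective surface $W$ with only Wahl singularities. Let $\Gamma\subset W$ be a curve with $K_W\cdot\Gamma<0$ and $\Gamma^2<0$, and contract it to a point $P\in\bW$. This extends to a divisorial or flipping contraction of the total space. In the flipping case, the flip is a smoothing of the same kind with the same general fiber, and its central fiber $W^+$ is a partial resolution of $P$; see \cite[Theorem 5.3]{HTU17} and \cite[\S2]{Urz16}.

\begin{theorem}[{\cite{M02}; \cite[Theorem 1.1, \S2.2, \S2.3, \S3]{HTU17}}] \label{mori}
\
\begin{enumerate}
\item[(a)] Let $W$ be given by a Wahl tuple, and $\Gamma=\Gamma_i$. The contraction is flipping if and only if $n(\xi_k)n(\xi_{k+1})<0$ for some $k$. In that case no term of the Mori sequence has first coordinate $0$, and $W^+$ is obtained by replacing $(u_i,u_{i+1})$ with $(\pm\xi_k,\pm\xi_{k+1})$, the signs making both vectors positive.
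\item[(b)] Let $\Gamma$ contain just one singular point, of index $n$, and have the equation $y^{n'}=x^{n''}$ in orbifold coordinates there. Take the toric partial resolution of $P$ with one exceptional curve, and with Wahl singularities of index $n'$ on $\{y=0\}$ and of index $n$ on $\{x=0\}$. Its exceptional curve is flipping if and only if $\Gamma$ is, and then both give the same $W^+$.
\end{enumerate}
\end{theorem}

Part (a) is Mori's division algorithm. The index $k$ is unique if $\delta_i\geq2$; if $\delta_i=1$, then it is unique modulo $3$ and $\xi_{k+3}=-\xi_k$. Part (b) is the passage from a k1A neighborhood to a k2A neighborhood. By (a), flips can be recognized from signs alone:
\begin{equation} \label{criterion}
\text{if } X\sim_iY \text{ and } \delta_i(X)>0>\delta_i(Y), \text{ then } Y \text{ is the flip of } X \text{ at } \Gamma_i.
\end{equation}
Indeed $\Delta_i(X)=\Delta_i(Y)>0$ by \eqref{numbers}, and the pair $(\pm\xi_k,\pm\xi_{k+1})$ in $Y$ must carry opposite signs. We denote this situation by $X\flip iY$.

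\section{Blown-up planes and the first flip} \label{s3}

Let $\tau=(p,m,q)$. Let $\P_\tau$ be the weighted projective plane with coordinates $x,y,z$ of weights $p^2,q^2,m^2$. Its singularities are Wahl \cite{HP10}, so it is given by a Wahl tuple $(A,B,C)$ with first coordinates $p,m,q$. Its rays $e,v_1,v_2$ correspond to $\{z=0\}$, $\{y=0\}$, $\{x=0\}$. As $-K$ has degree $3pmq$, formula \eqref{numbers} gives
$$\pr AB=3q,\qquad\pr BC=3p.$$
We define
$$X_\tau=(A,A',B,C),\qquad\text{where } A'=pA-e=-T_A^{-1}e \ \text{ and so } \ n(A')=p^2.$$
Since $T_AT_{A'}=T_eT_A$, the rays of $X_\tau$ are the images under $T_e$ of
\begin{equation} \label{fan}
e,\quad v_1+p^2e,\quad v_1,\quad v_2.
\end{equation}
So $X_\tau$ is a Wahl tuple, and it is a toric blow-up of $\P_\tau$ with exceptional curve $\Gamma_1$. On $X_\tau$ we have
\begin{equation} \label{start}
\Gamma_1^2<0,\qquad\delta_2=\pr{A'}B=3pq-m=m'>0.
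\end{equation}

\begin{proposition} \label{first}
The MMP of $\tau$ starts with a flip, and $X_\tau\flip2W_1$. The curves $\Gamma_1,\Gamma_3\subset W_1$ are the strict transforms of $\{y=0\}$ and $\{x=0\}$.
\end{proposition}

\begin{proof}
The surface $W_0$ is the blow-up of $\P_\tau$ at a point with $xy\neq0$. As $m^2>p^2q^2$ and $\gcd(p,q)=1$, some monomial $x^iy^j$ has degree $m^2$. After an automorphism $z\mapsto z-\lambda x^iy^j$ and a scaling, the point is given by $z=0$ and $s=1$, where $s=x^{q^2}/y^{p^2}$. The strict transform $\Gamma\subset W_0$ of the curve $\{y^{p^2}=x^{q^2}\}$ satisfies
$$\Gamma^2=\frac{p^2q^2}{m^2}-1<0,\qquad K_{W_0}\cdot\Gamma=1-\frac{3pq}m=-\frac{m'}m<0.$$
So $\Gamma$ spans the second extremal ray. Let $W_0\to\bW$ be its contraction.

To identify $\bW$, add the ray $-e$ to the fan of $\P_\tau$. Then $s$ becomes a toric $\P^1$-fibration, with sections given by $\pm e$. Blowing up our point and contracting $\Gamma$ is an elementary transformation of the fiber $s=1$. It replaces a toric fiber coordinate $t$, vanishing on $\{z=0\}$, with $t/(1-s)$. Now $1-s$ is a unit at $s=0$, and it is $s$ times a unit at $s=\infty$. So the new surface is toric, and its fan is the old one with one half sheared along $e$ (cf.\ \cite[\S3]{GHK15}). The self-intersection of $\{z=0\}$ drops by $1$, so the new rays are $e,\ v_1+p^2e,\ -e,\ v_2$. Removing $-e$ gives $\bW$.

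By \eqref{fan}, $\bW$ is therefore the contraction of $\Gamma_2\subset X_\tau$. This curve meets $\{y=0\}$ at a point of index $p^2$, and $\{x=0\}$ at a point of index $m$. Its Mori sequence has no term with first coordinate $0$. For otherwise the coprime numbers $p^2$ and $m$ would be multiples of the first coordinate of the next term, which would be $\pm1$. The quadratic form in \eqref{numbers} is constant along the sequence, so this would give $\Delta_2=1$, whereas $\Delta_2=m^2-p^2q^2\geq3$. As $\Delta_2>0$ and $n(\xi_{k-1})n(\xi_{k+1})=n(\xi_k)^2-\Delta_2$, the first coordinates cannot all be positive either: consider a smallest one. Thus they change sign, and Theorem \ref{mori} gives the result.
\end{proof}

From now on we replace $W_0$ with $X_\tau$. After a flip, one of the two extremal rays is $K$-positive. Hence any chain of flips starting with $X_\tau\flip2W_1$ is a part of the MMP of $\tau$. Reversing $\tau$ exchanges $x$ and $y$, so it exchanges $\Gamma_1$ and $\Gamma_3$ on every $W_k$ with $k\geq1$.

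\section{Mutations, words, and the number of flips} \label{s4}

\subsection{The effect of one mutation on the MMP}

For a Wahl tuple $X=(u_1,u_2,u_3,u_4)$ put
$$\eta(X)=-T_{u_3}u_4=\delta_3u_3-u_4.$$
When this vector is positive we define $X^\sharp=(u_1,u_2,\eta(X),u_3)$, so that $X^\sharp\sim_3X$.

This operation lifts the step $R$. Indeed $(A,3pB-C,B)\sim_2(A,B,C)$ is a Wahl tuple whose first coordinates are the entries of $\tau R$. These are pairwise coprime, so its fan is that of $\P_{\tau R}$. Therefore
\begin{equation} \label{lift}
X_{\tau R}=X_\tau^\sharp.
\end{equation}

The next lemma, which is the heart of the proof, moves $\sharp$ past a flip at $\Gamma_2$.

\begin{lemma} \label{braid}
Let $X=(u_1,u_2,u_3,u_4)\flip2Y=(u_1,u_2',u_3',u_4)$. Assume that $X^\sharp$ is defined and $\delta_2(X^\sharp)>0$. Then, with $\theta=T_{u_2}\eta(X)$, we have
$$X^\sharp\flip2(u_1,\theta,u_2,u_3)\flip3Z:=(u_1,\theta,u_2',u_3'),\qquad\delta_2(Z)>0.$$
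If $\eta(Y)$ is positive, then $Z\flip2Y^\sharp$. If $-\eta(Y)$ is positive, then $Z\sim_2(u_1,u_2',-\eta(Y),u_3')$.
\end{lemma}

\begin{proof}
On $X$ we have $\Gamma_2^2<0$, so $\Gamma_0^2>0$ by Lemma \ref{signs}(1). Hence
$$\theta=-T_{u_2}T_{u_3}u_4=-T_{u_1}^{-1}u_0=\delta_0u_1-u_0$$
is positive by Lemma \ref{signs}(2). Since $\pr\theta{u_2}=-\delta_2(X^\sharp)<0$, the first arrow is a flip by \eqref{criterion}. The second arrow is the given flip of the pair $(u_2,u_3)$, one place further to the right. So $\delta_3(Z)<0$, and $\delta_2(Z)>0$ by Lemma \ref{signs}(3).

From $T_{u_2}T_{u_3}=T_{u_2'}T_{u_3'}$ we get $\theta=T_{u_2'}\eta(Y)$. Thus $\sigma_2$ carries $(u_1,u_2',\eta(Y),u_3')$ to $Z$, and $\pr{u_2'}{\eta(Y)}=-\delta_2(Z)<0$. Both remaining claims follow, the first by \eqref{criterion}.
\end{proof}

\begin{remark}
Without the signs, this is the identity $\sigma_3^{-1}\sigma_2^k\sigma_3=\sigma_2\sigma_3^k\sigma_2^{-1}$, the basic step of Dehornoy's handle reduction of braid words \cite{Deh97}.
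\end{remark}

We record a flip at $\Gamma_1$ by the letter $L$, and a flip at $\Gamma_3$ by the letter $R$. A letter $R$ is \textit{short} if $n_4>\delta_3n_3$ before the flip, and a letter $L$ is \textit{short} if $n_1>\delta_1n_2$ before the flip. The other letters are \textit{long}. Reversing $\tau$ exchanges $L$ with $R$ and preserves shortness.

\begin{proposition} \label{rule}
For every $\tau$, the MMP consists of an odd number of flips and ends with a Hirzebruch surface $\F_{h(\tau)}$. The odd-numbered flips are at $\Gamma_2$, and the even-numbered ones are at $\Gamma_1$ or $\Gamma_3$. Let $\omega(\tau)$ be the word spelled by the latter. The root has the empty word and $h=3$. The step $R$ acts as follows, where $j\geq0$ and $U$ is any word.
$$\begin{array}{c|l|l|l}
&\omega(\tau)&\omega(\tau R)&h(\tau R)\\ \hline
\mathrm{(i)}&L^j&(RL)^jR&h(\tau)+2\\
\mathrm{(ii)}&L^jRU,\ \text{this $R$ long}&(RL)^jRRU&h(\tau)\\
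\mathrm{(iii)}&L^jRU,\ \text{this $R$ short}&(RL)^jRU&h(\tau)
\end{array}$$
Moreover:
\begin{enumerate}
\item[(a)] The first letter of $\omega(\tau R)$ is short if and only if the step $\tau\mapsto\tau R$ is short.
\item[(b)] The first $L$ of $\omega(\tau R)$, if there is one, is short if and only if the first $L$ of $\omega(\tau)$ is short.
\item[(c)] In case \textup{(ii)}, the surface $W_{4j+4}$ of $\tau R$ is the surface $W_{2j+2}$ of $\tau$. In case \textup{(iii)}, the same holds for $W_{4j+3}$ and $W_{2j+3}$.
\end{enumerate}
The step $L$ acts in the same way, with the letters exchanged.
\end{proposition}

\begin{proof}
At the root we have
$$X_\tau=\big((1,0),(1,1),(2,3),(1,3)\big)\flip2\big((1,0),(1,2),(1,1),(1,3)\big)=\F_3.$$
By induction and symmetry, we may assume that the MMP $X_\tau=X_0\to X_1\to\cdots$ of $\tau$ has the stated form, and it is enough to derive the MMP of $\tau R$. Let $j$ be the number of letters $L$ at the start of $\omega(\tau)$, and put $Y=X_{2j+1}$.

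We have $\Gamma_1^2<0$ on $X_0$ by \eqref{start}, and also on $X_1,\ldots,X_{2j}$, where $\Gamma_1$ is a flipping or a flipped curve. So $X_0^\sharp,\ldots,X_{2j}^\sharp$ are defined, by Lemma \ref{signs}(1) and (2). As $\sharp$ does not involve $u_1,u_2$, we have $X_{2k-1}^\sharp\flip1X_{2k}^\sharp$ for $1\leq k\leq j$. Then $\delta_2(X_{2k}^\sharp)>0$ by Lemma \ref{signs}(3). This also holds for $k=0$, by \eqref{lift} and \eqref{start}. So Lemma \ref{braid} applies to each of the first $j+1$ flips at $\Gamma_2$, and the MMP of $\tau R$ begins with the $4j+2$ flips
$$X_0^\sharp\flip{2,3,2}X_1^\sharp\flip1X_2^\sharp\flip{2,3,2}\cdots\flip1X_{2j}^\sharp\flip{2,3}Z.$$
They spell $(RL)^jR$. Write $Y=(u_1,u_2,u_3,u_4)$.

(i) Here $Y=\F_h$, with negative section $\Gamma_2$ and fiber $\Gamma_3$. All $n_i$ equal $1$, so $\delta_i=d_{i+1}-d_i=\Gamma_i^2+2$. Then $\delta_3=2$ and $\eta(Y)=(1,d_3-2)$. Hence $Z\flip2Y^\sharp$, and $Y^\sharp$ is smooth with $\Gamma_2^2=-h-2$.

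In the other two cases $\Gamma_3\subset Y$ is a flipping curve. So the first coordinate $\delta_3n_3-n_4$ of $\eta(Y)$ is not zero, by Theorem \ref{mori}(a).

(ii) Here $\eta(Y)$ is positive, so $Z\flip2Y^\sharp$. We have $Y^\sharp\sim_3Y\sim_3X_{2j+2}$ and $\delta_3(Y^\sharp)=\delta_3(Y)>0$. So $Y^\sharp\flip3X_{2j+2}$ by \eqref{criterion}.

(iii) Here $-\eta(Y)$ is positive, so $X_{2j+2}=(u_1,u_2,-\eta(Y),u_3)$ by \eqref{criterion}. Then $Z\sim_2X_{2j+2}\sim_2X_{2j+3}$ and $\delta_2(Z)>0$. So $Z\flip2X_{2j+3}$ by \eqref{criterion}.

In (ii) and (iii) the two MMPs agree from this point on. This proves the table and (c). In all cases the two MMPs flip the same pairs of vectors at $\Gamma_1$, in the same order, which gives (b). By Lemma \ref{braid}, the second flip for $\tau R$ is that of the pair $(A',B)$ of $X_\tau$. By \eqref{start} it is short if and only if $m>m'p^2$, which is (a).
\end{proof}

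\subsection{The number of flips for an arbitrary triple}

\begin{proof}[Proof of Theorems \ref{main} and \ref{exact}]
A word of length $l$ corresponds to $2l+1$ flips. The root needs one flip and ends with $\F_3$. Let $\tau_i$ and $\tau_i'$ be the first and the last vertex of the path on the $i$th branch. By Lemma \ref{steps} and Proposition \ref{rule}(a),
\begin{equation} \label{long}
\text{the first letter of }\omega(\tau)\text{ is long}\iff\tau=\tau_i\text{ for an ordinary branch }i.
\end{equation}

By (i) we have $\omega(\tau_0)=R$ and $h=5$. By (iii) this persists along the Fibonacci branch, where $\mu=3$. By (i) again, $\omega(\tau_1)=LRL$, so $\mu(\tau_1)=7$ and $h=7$. All later words contain both letters. So case (i) does not occur again, and $h$ remains $7$.

Let $i\geq1$, and say that the $i$th block of steps is $R^{\ell_i}$. The word of $\tau_{i-1}'$ begins with $L$, so that of $\tau_i$ begins with $RL$. Each further step $R$ has $j=0$: it doubles the first letter if this is long, and otherwise it keeps the word. By \eqref{long}, the word $\omega(\tau_i')$ therefore begins with $R^{1+\alpha_i}L$, and
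$$\mu(\tau_i')=\mu(\tau_i)+2\alpha_i.$$
By (b), this $L$ is long exactly when the first letter of $\omega(\tau_{i-1}')$ is long, that is, when $\beta_{i-1}=1$. So the step $L$ from $\tau_i'$ to $\tau_{i+1}$ has $j=1+\alpha_i$, and it adds $j+\beta_{i-1}$ letters. We obtain
$$\mu(\tau_{i+1})=\mu(\tau_i)+2+4\alpha_i+2\beta_{i-1}.$$
Summing from $\mu(\tau_1)=7$, with $\beta_0=0$, gives the formula for $\mu=\mu(\tau_\nu')$.

Since $\alpha_i+\beta_i\leq1$, we have $\mu\leq2\nu+5+4(\nu-1)+2=6\nu+3$. Equality means $\alpha_1=\cdots=\alpha_\nu=1$, which is equivalent to $\ell_0,\ldots,\ell_\nu\geq2$. Such paths exist for every $\nu$. Finally, each $i$ with $3\leq i\leq\nu-2$ contributes at least $2$, so $\mu\geq4\nu-3$.
\end{proof}

\subsection{Stabilization and Mori trains}

\begin{proof}[Proof of Theorem \ref{stab}]
(1) The hypothesis says that the two triples are $\tau_{i+1}$ and $\tau_i'$ for some $i\geq1$. We have just seen that this step falls under (ii) or (iii), with $j\leq2$. Now apply Proposition \ref{rule}(c).

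(2) The triples $(c,m_{k+1},m_k)$ are related by steps $R$. By \eqref{lift} their tuples are $(A,A',B_{k+1},B_k)$, with $B_{k-1}+B_{k+1}=3cB_k$. Put $\widetilde B_k=T_{A'}B_k$. For $k\geq1$, the first flip is given by Lemma \ref{braid}, and the second is short by \eqref{long}. Hence
$$W_1=(A,\widetilde B_{k+1},A',B_k),\qquad W_2=(A,\widetilde B_{k+1},\widetilde B_k,A').$$
The middle pairs of these surfaces $W_2$ are consecutive positive terms of one Mori sequence, with $\delta=3c$. So they lie in one Mori train and have the same flip $W_3$.

The singularity under this flip is given by the cone spanned by the rays $v_1,v_3$ of $W_2$. Write $A=(c,\zeta)$, so that $A'=(c^2,c\zeta+1)$. From $\pr A{B_1}=3m_0$ we get $\zeta m_1\equiv-3m_0\pmod c$. By \eqref{numbers},
$$8=K_{W_2}^2=\sum_{i=0}^3\frac{\delta_i}{n_in_{i+1}}=\frac{d_4}{n_4}-\frac{d_0}{n_0},$$
so $u_0=A'+8c^2e$. As $v_1=e+cA=A'+2e$, we find
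$$v_3=e-c^2u_0=-c^2v_1-(8c^4-2c^2-1)e=-c^2v_1-Ne.$$
Thus $T_A^{-1}$ carries $v_1$ to $e$, and $v_3$ to $NA'-c^2e=(\Delta,\Omega)$.
\end{proof}

\begin{remark} \label{misprint}
The two branches issuing from a triple $(a<b<c)$ have $(m_0,m_1)\equiv(-a,-b)$ and $(-b,-a)$ modulo $c$. As $a^2+b^2\equiv0$, they have $\zeta\equiv w_c$ and $\zeta\equiv-w_c$, where $w_c\equiv3a^{-1}b$ is the T-weight used in \cite{UZ23}. The statement there has $(c-1)^2$ where our $N$ has $(c^2-1)^2$. This is a misprint: for $c=2$ our formula gives $\frac1{476}(1,361)$, which is the singularity found in \cite[\S7.2]{UZ23}.
\end{remark}

\end{document}
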